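\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{remark}
\newtheorem{notation}[subsection]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\NS}{NS}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sL}{\mathscr L}
\newcommand{\sO}{\mathscr O}
\newcommand{\sP}{\mathscr P}
\newcommand{\sQ}{\mathscr Q}

\title{Direct images under covers with little ramification}
\author{Claude}
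\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beauville conjectured in 2000 that a general vector bundle has stable direct
image under any finite map to a curve of genus $g\geq 2$. We prove that a
general line bundle has semistable direct image under every cover, of any
degree, whose ramification divisor has degree at most $2g-2$. For the
remaining covers we prove semistability at certain slopes and bound the
instability at all others. The full conjecture is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are complex. Let $f:X\to Y$ be a finite map of
degree $n$ between smooth projective connected curves, where $Y$ has genus
$g\geq 2$. Write $g_X$ for the genus of $X$ and $b$ for the degree of the
ramification divisor, so that
\[
2g_X-2=n(2g-2)+b.
\]
If $b=0$, then $f_*L$ is semistable for every line bundle $L$. This fails as
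soon as $b>0$, since $f_*\sO_X$ has negative degree and contains $\sO_Y$.
Beauville predicted that such behavior is confined to special bundles.

\begin{conjecture}[Beauville, {\cite{B00}, \cite[Conjecture 6.5]{B06}}]
\label{conjecture:beauville}
If $V$ is a general vector bundle on $X$ of given rank and degree, then $f_*V$
is stable.
\end{conjecture}

Beauville proved this when $f$ is \'etale, when $n$ is small compared with $g$,
and when $V$ is a line bundle with $|\chi(V)|$ small \cite{B00}. Coskun, Larson
and Vogt proved it when $f$ is a general member of any component of the Hurwitz
space \cite{CLV23}. Their argument degenerates $X$, so it does not apply to a
prescribed cover. Their survey \cite{CLV26} lists the conjecture for arbitrary
covers as open.

We write $\mu_{\max}$ and $\mu_{\min}$ for the largest and smallest
Harder--Narasimhan slopes of a bundle. The \emph{denominator} of $t\in\mathbb Q$
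is the least positive integer $q$ with $qt\in\mathbb Z$. Our result makes no
genericity assumption on $f$ or $Y$ and puts no bound on $n$.

\begin{theorem}
\label{theorem:main}
Let $V$ be a general vector bundle on $X$ of given rank and degree. Let $t$ be
a rational number whose denominator $q$ satisfies
\begin{equation}
\label{equation:hypothesis}
(q-2)\,b\leq 2n(g-1).
\end{equation}
Then $\mu_{\max}(f_*V)\leq t$ or $\mu_{\min}(f_*V)\geq t$. Consequently:
\begin{enumerate}
\item If the denominator of $\mu(f_*V)$ satisfies \eqref{equation:hypothesis},
then $f_*V$ is semistable.
\item If $b\leq 2g-2$, then $f_*L$ is semistable for a general line bundle $L$
of any degree. It is stable if $\deg f_*L$ is prime to $n$.
\item For every $f$, we have
$\mu_{\max}(f_*V)-\mu_{\min}(f_*V)\leq b/(2g_X-2)$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{theorem:main} compares the Harder--Narasimhan
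filtrations of $f_*L$ and $f_*L(x)$ as both $L$ and $x\in X$ move. The parts of
slope at least $t$ are nested, and their quotient is semistable once it is given
a suitable parabolic weight at $f(x)$. Bogomolov's inequality then compares the
classes that these two subbundles define on the Jacobian of $X$. The genus of
$Y$ enters through the negative self-intersection of the graph of $f$. If the
slopes of $f_*L$ lay on both sides of $t$, the comparisons with $f_*L(-x)$ and
with $f_*L(x)$ would contradict each other.

Adding general points to $L$ one at a time is standard in the study of theta
divisors of vector bundles, which goes back to Raynaud \cite{Ray82}. Moving a
Hecke modification along a curve is due to Narasimhan and Ramanan \cite{NR78}.
We treat parabolic weights by passing to a ramified cover, as in \cite{Bis97}.

\begin{remark}
Theorem~\ref{theorem:main} falls short of
Conjecture~\ref{conjecture:beauville} in two ways. It gives semistability only
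under \eqref{equation:hypothesis}, and it gives stability only when the rank and
degree of $f_*V$ are coprime. Remark~\ref{remark:slack} shows where the
restriction on $b$ arises.
\end{remark}

\begin{remark}
Condition \eqref{equation:hypothesis} always holds for $q\leq 2$. For line
bundles, this case of part (1) also follows from Raynaud's theorem that
semistable bundles of rank at most $2$ have theta divisors \cite{Ray82}.
\end{remark}

\begin{remark}
Direct image under an \'etale map preserves semistability. So if $f$ factors
through an \'etale cover $Y'\to Y$, the hypothesis of part (2) can be weakened
to $b\leq 2g(Y')-2$.
\end{remark}

\section{The Proof of Theorem~\ref{theorem:main}}

Fix $t\in\mathbb Q$, with denominator $q$. We do not assume
\eqref{equation:hypothesis} until the last step. For a coherent sheaf $F$ on
$Y$, put
\[
\deg_t F=\deg F-t\rk F.
\]
For a vector bundle $E$ on $Y$, let $E^+$ be the part of the Harder--Narasimhan
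filtration with slopes $\geq t$, and put $\Phi(E)=\deg_t E^+$. We begin with
some standard properties of $\Phi$.

\begin{lemma}
\label{lemma:phi}
Let $E$ be a vector bundle on $Y$.
\begin{enumerate}
\item $\Phi(E)$ is the maximum of $\deg_t F$ over all subsheaves $F\subset E$,
including $0$ and $E$.
\item If $E\subset E'$ is an inclusion of bundles with cokernel of length one,
then $E^+\subset E'^+$ and $0\leq\Phi(E')-\Phi(E)\leq 1$.
\item If $E_1,E_2\subset E$, then
$\Phi(E_1)+\Phi(E_2)\leq\Phi(E_1\cap E_2)+\Phi(E_1+E_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subsheaves of $E/E^+$ have $\deg_t\leq 0$, and quotients of $E^+$ have
$\deg_t\geq 0$. Hence $\deg_tF\leq\deg_t(F\cap E^+)\leq\deg_tE^+$, which is (1).

In (2), the map $E^+\to E'/E'^+$ vanishes because its source has slopes $\geq t$
and its target has slopes $<t$. The inequalities follow from (1), since
$E'^+\cap E$ has colength at most one in $E'^+$.

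For (3), use (1) and the identity
\[
\deg_tE_1^++\deg_tE_2^+=\deg_t(E_1^+\cap E_2^+)+\deg_t(E_1^++E_2^+).
\qedhere
\]
\end{proof}

We now let $L$ vary over the Picard varieties of $X$.

\begin{notation}
\label{notation:families}
Put $\kappa=n(g-1)$ and $\beta=b/2$. Then
\[
g_X=\kappa+\beta+1,\qquad \deg f_*L=\deg L-\beta .
\]
Fix $x_0\in X$ and $y_0\in Y$. Let $J=\Pic^0(X)$, and let $i:X\to J$ be the map
$x\mapsto\sO_X(x-x_0)$. Translations identify each $\NS(\Pic^j(X))$ with
$\NS(J)$.

For $j\in\mathbb Z$, let $\sP_j$ be the Poincar\'e bundle on $X\times\Pic^j(X)$
that is trivial on $\{x_0\}\times\Pic^j(X)$. Put $\sE_j=(f\times 1)_*\sP_j$. The
relative Harder--Narasimhan filtration \cite[Theorem 2.3.2]{HL10} gives a
saturated subsheaf $\sF_j\subset\sE_j$ that restricts to $(f_*L)^+$ for all $L$
in a dense open set $U_j\subset\Pic^j(X)$. For $L\in U_j$, put
\[
\Phi_j=\Phi(f_*L),\qquad \Psi_j=\deg_tf_*L=j-\beta-nt,\qquad
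\rho_j=\Phi_{j+1}-\Phi_j .
\]

If $T$ is a smooth projective connected curve and $\sG$ is a coherent sheaf on
$Y\times T$, define
\[
h(\sG)=-\ch_2(\sG)+t\,c_1(\sG)\cdot[\{y_0\}\times T]\in\mathbb Q .
\]
Similarly, let $\alpha_j\in\NS(J)_{\mathbb Q}$ be the pushforward to $\Pic^j(X)$
of
\[
-\ch_2(\sF_j)+t\,c_1(\sF_j)\cdot[\{y_0\}\times\Pic^j(X)].
\]
Finally, put $a_j=\deg i^*\alpha_j$.
\end{notation}

\begin{lemma}
\label{lemma:sequence}
With notation as in Notation~\ref{notation:families}, the following hold.
\begin{enumerate}
\item $\Phi_j\geq\max(0,\Psi_j)$, $\rho_j\in[0,1]\cap\frac1q\mathbb Z$, and
$\rho_j\leq\rho_{j+1}$.
\item For $j\ll0$, we have $\Phi_j=0$ and $a_j=0$.
\item For $j\gg0$, we have $\Phi_j=\Psi_j$ and $a_j=g_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $L\in\Pic^j(X)$ and $x,x'\in X$ general. The subsheaves $f_*L(x)$ and
$f_*L(x')$ have intersection $f_*L$ and sum $f_*L(x+x')$. So (1) follows from
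Lemma~\ref{lemma:phi}.

Tensoring $L$ with $f^*\sO_Y(y_0)$ raises $j$ by $n$ and raises every slope of
$f_*L$ by $1$. Hence $\sF_j=0$ for $j\ll0$ and $\sF_j=\sE_j$ for $j\gg0$.

It remains to compute $a_j$ when $\sF_j=\sE_j$. Let $\sL$ be the pullback of
$\sP_j$ to $X\times X$ along a translate of $i$. Its numerical class is
\[
j[\{x_0\}\times X]+\bigl([\mathrm{diagonal}]-[\{x_0\}\times X]-[X\times\{x_0\}]\bigr).
\]
Thus $\sL^2=-2g_X$, and $\sL$ has degree $0$ on each curve $\{x\}\times X$. By
Grothendieck--Riemann--Roch, $(f\times1)_*\sL$ has $\ch_2=-g_X$, and its first
Chern class has degree $0$ on $\{y_0\}\times X$. Therefore $a_j=g_X$.
\end{proof}

Our source of positivity is the following relative form of Bogomolov's
inequality. It is well known (see \cite{Mor98}), and we include the short
deduction from the absolute form.

\begin{lemma}
\label{lemma:bogomolov}
Let $S$ be a smooth projective surface, fibered over a curve with connected
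general fiber $C$. Let $\sQ$ be a torsion-free sheaf on $S$ of rank $r>0$ such
that $\sQ|_C$ is semistable. If $D$ is a $\mathbb Q$-divisor with $D^2=0$ and
$(c_1(\sQ)-rD)\cdot C=0$, then
\[
-\ch_2(\sQ)+c_1(\sQ)\cdot D\geq 0 .
\]
\end{lemma}

\begin{proof}
Suppose that the discriminant $c_1(\sQ)^2-2r\ch_2(\sQ)$ is negative. By
Bogomolov's theorem \cite[Theorem 7.3.3]{HL10}, there is then a subsheaf
$\sQ'\subset\sQ$ such that $\xi=c_1(\sQ')/\rk\sQ'-c_1(\sQ)/r$ has positive
square and positive degree against ample classes. The Hodge index theorem gives
$\xi\cdot C>0$, which contradicts the semistability of $\sQ|_C$.

So the discriminant is nonnegative. The Hodge index theorem also gives
$(c_1(\sQ)-rD)^2\leq0$. Hence
\[
2r\bigl(-\ch_2(\sQ)+c_1(\sQ)\cdot D\bigr)
=\bigl(c_1(\sQ)^2-2r\ch_2(\sQ)\bigr)-(c_1(\sQ)-rD)^2\geq0.
\qedhere
\]
\end{proof}

The next proposition applies this to a family of Hecke modifications.

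\begin{proposition}
\label{proposition:hecke}
Let $T$ be a smooth projective connected curve, and let
$\Gamma\subset Y\times T$ be the graph of a map $T\to Y$ of degree $N>0$. Let
$\sE\subset\sE'$ be vector bundles on $Y\times T$ such that $\sE'/\sE$ is a line
bundle of degree $\ell$ on $\Gamma$. Write $E\subset E'$ for their restrictions
to a general fiber $Y\times\{\tau\}$, and put $\rho=\Phi(E')-\Phi(E)$.

Let $\sF\subset\sE$ and $\sF'\subset\sE'$ be saturated subsheaves that restrict
to $E^+$ and $E'^+$ on the general fiber. Then
\[
h(\sF')+\rho(\ell-tN)+\rho^2N(g-1)\geq h(\sF).
\]
\end{proposition}

\begin{proof}
We have $\sF\subset\sF'$, because this holds on the general fiber by
Lemma~\ref{lemma:phi} and $\sE'/\sF'$ is torsion-free. Let $\Lambda$ be the
image of $\sF'$ in $\sE'/\sE$. Either $\Lambda$ is a line bundle on $\Gamma$ of
degree at most $\ell$, or $\Lambda=0$. In the second case $E'^+\subset E$, so
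$\rho=0$, and all terms involving $\Lambda$ below should be read as zero.

First, we construct the sheaf that represents $\sF'$ with parabolic weight
$\rho$ along $\Gamma$. By Kawamata's covering lemma
\cite[Theorem 1-1-1]{KMM87}, there is a finite Galois map $\pi:S\to Y\times T$
from a smooth projective connected surface such that $Z=\pi^*(\rho\Gamma)$ is an
integral divisor. The map $\pi$ is flat; let $w$ be its degree. Since
$0\leq Z\leq\pi^*\Gamma$, we may define
\[
\sG=\ker\bigl(\pi^*\sF'\to\pi^*\Lambda\to\pi^*\Lambda|_Z\bigr).
\]
This sheaf is Galois-equivariant and contains $\pi^*\sF$. Put
$\sQ=\sG/\pi^*\sF$.

Next, we study $\sQ$ on a general fiber $\widetilde Y$ of $S\to T$. This is a
smooth, possibly disconnected, Galois cover of $Y$, whose components all have
the same degree $m$ over $Y$. For a sheaf on $\widetilde Y$, let $\deg_t$ be the
sum over the components of $\deg-tm\rk$. Thus pullback from $Y$ multiplies
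$\deg_t$ by $w$. Write $G=\sG|_{\widetilde Y}$. We claim that
\begin{equation}
\label{equation:claim}
\deg_tK\leq w\,\Phi(E)\quad\text{for every subsheaf }K\subset G.
\end{equation}

Apply Lemma~\ref{lemma:phi}(1) on each component of $\widetilde Y$. It shows
that we may take $K$ to be the part of the Harder--Narasimhan filtration of $G$
with slopes $\geq tm$. This subsheaf is Galois-invariant. By Galois descent at
the generic points, there is a saturated subsheaf $H\subset E'^+$ such that $K$
has finite colength in $\pi^*H\cap G$. There are two cases.
\begin{itemize}
\item If $H\subset E$, then $\deg_tK\leq w\deg_tH\leq w\Phi(E)$.
\item Otherwise $H$ surjects onto $E'/E$, so $\pi^*H\cap G$ has colength $w\rho$
in $\pi^*H$. Hence
\[
\deg_tK\leq w(\deg_tH-\rho)\leq w(\Phi(E')-\rho)=w\Phi(E).
\]
\end{itemize}
This proves \eqref{equation:claim}.

Equality holds in \eqref{equation:claim} both for $K=\pi^*E^+$ and for $K=G$. So
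$\sQ|_{\widetilde Y}$ has $\deg_t=0$, and each of its subsheaves has
$\deg_t\leq0$. It follows that $\sQ|_{\widetilde Y}$ is torsion-free. It also
follows that, on each component of $\widetilde Y$, it is either zero or
semistable of slope $tm$.

We check that $\sQ$ itself is torsion-free. It is a subsheaf of
$\pi^*(\sE'/\sF)$, which is an extension of a line bundle on the divisor
$\pi^*\Gamma$ by the torsion-free sheaf $\pi^*(\sE/\sF)$. Every component of
$\pi^*\Gamma$ dominates $T$. Hence so does the support of every nonzero subsheaf
of $\sQ$. The torsion of $\sQ$ vanishes on $\widetilde Y$, so it is zero.

Now apply Lemma~\ref{lemma:bogomolov} to the Stein factorization of $S\to T$,
with $D=t\,\pi^*[\{y_0\}\times T]$. It gives
\begin{equation}
\label{equation:positive}
-\ch_2(\sQ)+c_1(\sQ)\cdot D\geq0,
\end{equation}
which also holds trivially if $\sQ=0$.

Finally, we compute the left side of \eqref{equation:positive}. We have
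$\Gamma\cdot[\{y_0\}\times T]=N$ and $\Gamma^2=-2N(g-1)$. The sheaf
$\pi^*\Lambda|_Z$ has first Chern class $Z$, with $Z\cdot D=w\rho tN$, and
\[
\ch_2(\pi^*\Lambda|_Z)=w\rho\deg\Lambda-\tfrac12Z^2
=w\bigl(\rho\deg\Lambda+\rho^2N(g-1)\bigr).
\]
In the Grothendieck group, $[\sQ]=[\pi^*\sF']-[\pi^*\Lambda|_Z]-[\pi^*\sF]$.
Dividing \eqref{equation:positive} by $w$ therefore gives
\[
h(\sF')+\rho(\deg\Lambda-tN)+\rho^2N(g-1)-h(\sF)\geq0.
\]
Since $\rho\deg\Lambda\leq\rho\ell$, the proposition follows.
\end{proof}

We apply Proposition~\ref{proposition:hecke} to $f_*L\subset f_*L(x)$. As $x$
moves along $X$, we let $L$ move along $k$ times the Abel--Jacobi curve. The
rational number $k$ will be chosen at the end.

\begin{proposition}
\label{proposition:step}
For all $j\in\mathbb Z$ and $k\in\mathbb Q$,
\begin{equation}
\label{equation:step}
(k+1)^2a_{j+1}-k^2a_j\geq
(2k+1)\rho_jg_X+\rho_j(1-\rho_j)\kappa+\Phi_j-\rho_j\Psi_j .
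\end{equation}
In particular, $0\leq a_j\leq g_X$ for all $j$.
\end{proposition}

\begin{proof}
Write $k=u/v$ with $u,v\in\mathbb Z$ and $v>0$. Let $p:T\to X$ be a connected
component of the pullback of $[v]:J\to J$ along $i$, and let $e=\deg p$. There
is a map $\iota:T\to J$ with $[v]\circ\iota=i\circ p$. For a general
$L_0\in\Pic^j(X)$, define $\gamma:T\to\Pic^j(X)$ and
$\gamma':T\to\Pic^{j+1}(X)$ by
\[
\gamma(\tau)=L_0\otimes\iota(\tau)^{\otimes u},\qquad
\gamma'(\tau)=\gamma(\tau)\otimes\sO_X(p(\tau))
=L_0(x_0)\otimes\iota(\tau)^{\otimes(u+v)} .
\]
Multiplication by an integer $c$ acts on $\NS(J)$ by $c^2$, so
\begin{equation}
\label{equation:degrees}
\deg\gamma^*\alpha_j=ek^2a_j,\qquad
\deg\gamma'^*\alpha_{j+1}=e(k+1)^2a_{j+1}.
\end{equation}

Let $\Delta\subset X\times T$ be the graph of $p$, and let
$\sL=(1\times\gamma)^*\sP_j$. Put
\[
\sE=(f\times1)_*\sL,\qquad \sE'=(f\times1)_*\sL(\Delta).
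\]
Then $\sE'/\sE$ is the line bundle $\sL(\Delta)|_\Delta$, viewed on the graph
$\Gamma$ of $f\circ p$. This map has degree $N=en$. The numerical class of $\sL$
is
\[
j[\{x_0\}\times T]+k\bigl(\Delta-[\{x_0\}\times T]-[X\times p^{-1}(x_0)]\bigr),
\]
and $\Delta^2=e(2-2g_X)$. Hence $\sE'/\sE$ has degree
\[
\ell=e\,(j-2kg_X+2-2g_X).
\]
Using $\Psi_j=j-\beta-nt$ and $g_X=\kappa+\beta+1$, we can rewrite this as
\begin{equation}
\label{equation:ell}
\ell-tN=e\bigl(\Psi_j+1-\kappa-(2k+1)g_X\bigr).
\end{equation}

Next, we identify the subsheaves $\sF$ and $\sF'$. The sheaf $\sF_j$ is
reflexive, so it is locally free outside a set of codimension at least $3$. The
sheaf $\sE_j/\sF_j$ is torsion-free, so it is locally free outside a set of
codimension at least $2$. Since $L_0$ is general, $\gamma$ is a general translate
of a fixed map. Therefore the preimage in $Y\times T$ of the first set is empty,
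the preimage of the second is finite, and $\gamma(T)$ meets $U_j$.

It follows that $\sF=(1\times\gamma)^*\sF_j$ is locally free and is a subbundle
of $\sE$ away from finitely many points. So it is saturated in $\sE$. It
restricts to $E^+$ on the general fiber, and $h(\sF)=\deg\gamma^*\alpha_j$.

The same reasoning applies to $\gamma'$, up to a twist. Comparing restrictions
to $\{x_0\}\times T$ shows that
$\sL(\Delta)\simeq(1\times\gamma')^*\sP_{j+1}\otimes M$, where $M$ is pulled back
from a line bundle of degree $e$ on $T$. We therefore take
\[
\sF'=(1\times\gamma')^*\sF_{j+1}\otimes M\subset\sE'.
\]
Tensoring a sheaf with $M$ lowers $h$ by $e$ times the value of $\deg_t$ on the
general fiber. By \eqref{equation:degrees},
\[
h(\sF)=ek^2a_j,\qquad h(\sF')=e\bigl((k+1)^2a_{j+1}-\Phi_{j+1}\bigr).
\]

Substitute these values and \eqref{equation:ell} into
Proposition~\ref{proposition:hecke}, and divide by $e$. We obtain
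\[
(k+1)^2a_{j+1}-\Phi_{j+1}
+\rho_j\bigl(\Psi_j+1-\kappa-(2k+1)g_X\bigr)+\rho_j^2\kappa\geq k^2a_j .
\]
As $\Phi_{j+1}=\Phi_j+\rho_j$, this is \eqref{equation:step}.

Dividing \eqref{equation:step} by $k^2$ and letting $k\to\infty$ gives
$a_{j+1}\geq a_j$. The last assertion now follows from
Lemma~\ref{lemma:sequence}(2) and (3).
\end{proof}

\begin{remark}
\label{remark:slack}
Suppose that the general direct image is semistable in every degree and that
$0<\rho_j<1$. Then $a_j=\Phi_j=0$, $a_{j+1}=g_X$ and $\Psi_j=\rho_j-1$. For the
best choice of $k$, the two sides of \eqref{equation:step} differ by exactly
$\rho_j(1-\rho_j)b/2$. So the inequality is sharp for \'etale covers and loses
strength as $b$ grows.
\end{remark}

Two consecutive instances of \eqref{equation:step} now give the theorem.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
First, suppose that $V=L$ is a general line bundle of degree $d$, and that
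\[
\mu_{\min}(f_*L)<t<\mu_{\max}(f_*L).
\]
We will show that \eqref{equation:hypothesis} fails. Put
\[
\Phi=\Phi_d,\qquad \Phi^-=\Phi_d-\Psi_d,\qquad
\rho=\rho_{d-1},\qquad \sigma=1-\rho_d .
\]
Our assumption on the slopes says that $\Phi>0$ and $\Phi^->0$.

By Lemma~\ref{lemma:sequence}, the sequence $\Phi_j$ is convex and vanishes for
$j\ll0$. Hence $\rho>0$. Likewise, $\Phi_j-\Psi_j$ is convex and vanishes for
$j\gg0$, so $\sigma>0$. Since $\rho$ and $\sigma$ lie in $\frac1q\mathbb Z$,
both are at least $1/q$. The inequalities $\Phi_{d-1}\geq0$ and
$\Phi_{d+1}\geq\Psi_{d+1}$ give $\Phi\geq\rho$ and $\Phi^-\geq\sigma$.

Apply \eqref{equation:step} with $j=d-1$ and $k=s-1$. We have $a_{d-1}\geq0$ and
\[
\Phi_{d-1}-\rho\Psi_{d-1}=(1-\rho)\Phi+\rho\Phi^-\geq\rho(1-\rho).
\]
Therefore, for every $s\in\mathbb Q$,
\begin{equation}
\label{equation:below}
s^2a_d\geq(2s-1)\rho g_X+\rho(1-\rho)(\kappa+1)
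=2s\rho g_X-\rho\bigl(\beta+\rho(\kappa+1)\bigr).
\end{equation}
Taking $s=(\beta+\rho(\kappa+1))/g_X$, which is positive, we find
\begin{equation}
\label{equation:first}
a_d\geq\frac{g_X^2}{\beta/\rho+\kappa+1}\geq\frac{g_X^2}{q\beta+\kappa+1}.
\end{equation}

Now apply \eqref{equation:step} with $j=d$ and $k=-s$. We have
$a_{d+1}\leq g_X$ and
\[
\Phi_d-(1-\sigma)\Psi_d=\sigma\Phi+(1-\sigma)\Phi^-\geq\sigma(1-\sigma).
\]
Therefore, for every $s\in\mathbb Q$,
\[
s^2(g_X-a_d)\geq(2s-1)\sigma g_X+\sigma(1-\sigma)(\kappa+1).
\]
This has the same form as \eqref{equation:below}, so the same argument gives
\begin{equation}
\label{equation:second}
g_X-a_d\geq\frac{g_X^2}{q\beta+\kappa+1}.
\end{equation}
Adding \eqref{equation:first} and \eqref{equation:second} yields
\[
q\beta+\kappa+1\geq2g_X=2\kappa+2\beta+2.
\]
That is, $(q-2)b\geq2n(g-1)+2$, so \eqref{equation:hypothesis} fails. This proves
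the first assertion of the theorem for line bundles.

For bundles of rank $r$ and degree $d$, we use Beauville's reduction to rank one
\cite{B00}, which is recalled in \cite[\S2]{CLV23}. Choose a connected \'etale
cover $\delta:X'\to X$ of degree $r$. The map $f\circ\delta$ has degree $rn$, and
its ramification divisor has degree $rb$. So \eqref{equation:hypothesis} holds
for $f\circ\delta$ if it holds for $f$.

For a general $L\in\Pic^d(X')$, the bundle $V=\delta_*L$ has rank $r$ and degree
$d$. By the rank one case, it satisfies $\mu_{\max}(f_*V)\leq t$ or
$\mu_{\min}(f_*V)\geq t$. Each of these conditions is open, and the stack of
bundles of rank $r$ and degree $d$ on $X$ is irreducible. Hence one of them holds
for the general such bundle.

It remains to deduce the three consequences. For (1), take $t=\mu(f_*V)$. A
bundle that is not semistable has $\mu_{\min}<\mu<\mu_{\max}$, which has just
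been excluded.

For (2), the denominator of $\mu(f_*L)$ is at most $n$, so $b\leq2g-2$ implies
\eqref{equation:hypothesis}. Now apply (1), and recall that a semistable bundle
of coprime rank and degree is stable.

For (3), the case $b=0$ follows from (1). If $b>0$, put
$Q=2+\lfloor 2n(g-1)/b\rfloor$, so that $Q\geq(2g_X-2)/b$. The denominator of
every $t\in\frac1Q\mathbb Z$ satisfies \eqref{equation:hypothesis}. Hence the
open interval from $\mu_{\min}(f_*V)$ to $\mu_{\max}(f_*V)$ contains no point of
$\frac1Q\mathbb Z$. Its length is therefore at most $1/Q\leq b/(2g_X-2)$.
\end{proof}

\end{document}
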